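\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\fA{{\mathfrak A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\oK{\operatorname{K}}
\def\oH{\operatorname{H}}
\def\ch{\operatorname{ch}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\Ind{\operatorname{Ind}}
\def\sgn{\operatorname{sgn}}
\def\Fl{\mathrm{Fl}}
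\def\pa{\partial}
\def\wL{\widetilde L}

\begin{document}

\title[Index bundles on non-Riemannian foliations]
{Dirac Operators and Index Bundles\\ on Non-Riemannian Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any foliation with Hausdorff graph, the pairing of the Haefliger Chern character with closed holonomy invariant currents extends to the $K$-theory of the reduced $C^*$-algebra, and further to that of a larger algebra of measurable operators. As a result, the index bundle of a leafwise Dirac operator has a Chern character, given by the local index formula, as soon as the spectral density near zero decays faster than every inverse power of the growth of the holonomy. We assume no transverse Riemannian structure and no smoothness of spectral projections. Examples show that no fixed power works for all foliations, and that infinite Novikov-Shubin invariants are not enough.
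\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $D$ be a Dirac operator along the leaves of a codimension $q$ foliation $F$ of a closed manifold $M$. It has a $K$-theory index, whose Chern character in Haefliger cohomology is $\int_F\widehat A(TF)\ch(E)$, \cite{BH-I}. It also has an index bundle, the graded projection $P_0$ onto its leafwise $L^2$ kernel. This paper is about when the second computes the first, for foliations with arbitrary transverse dynamics.

Heitsch and Lazarov \cite{HL99} proved that the two Chern characters agree when the spectral projections near zero are transversely smooth and the Novikov-Shubin invariants exceed $3q$. Benameur and Heitsch \cite{BH-II} lowered the bound to $q/2$, and with Wahl \cite{BHW} they showed that it cannot be lowered further. The estimates of \cite{BH-II} use that the transverse derivatives of $D$ have bounded coefficients on the graph. This holds for Riemannian foliations, the setting in which the theorem is restated in \cite{BHW}. In general these derivatives grow like the holonomy, which may be exponential, and even a spectral gap does not visibly compensate for that. In \cite{BH11}, Benameur and Heitsch make the equality of the two characters the first step of a program for the Novikov conjecture for foliations, and they conjecture that the program can be freed from the Riemannian hypothesis.

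Let $N(\lambda)$ be the density of the spectrum of $|D|$ in $(0,\lambda]$, averaged over $M$. Let $\Lambda(R)$ be $2+R$ plus the largest norm of the linear holonomy along leafwise paths of length at most $R$. We call $D$ \emph{thin} if
$$
N(\lambda)=O\bigl(\Lambda(1/\lambda)^{-m}\bigr)\quad\text{as }\lambda\to0,\text{ for every }m.
$$
Our main result, Theorem \ref{main}, is that the index bundle of a thin operator has a Chern character, and that
$$
\langle C,\ch(P_0)\rangle=\Bigl\langle C,\int_F\widehat A(TF)\ch(E)\Bigr\rangle
$$
for every closed holonomy invariant current $C$. The foliation need not be Riemannian, and no regularity is required of $P_0$ or of any other spectral projection. On every foliation it suffices that $\lambda\log N(\lambda)\to-\infty$. If the holonomy grows polynomially, it suffices that the Novikov-Shubin invariants be infinite.

Behind this lies an extension theorem, Theorem \ref{extension}. We construct a $C^*$-algebra $\fA$, independent of $D$, between the reduced $C^*$-algebra and the von Neumann algebra of $F$, and we extend the pairing with each $C$ to $\oK_0(\fA)$. For the reduced $C^*$-algebra and the transverse fundamental class this is the theorem of Connes \cite{Con86}. To our knowledge, the case of general currents is new even for the reduced $C^*$-algebra. We also obtain a quantitative form of Connes' vanishing theorem. If $F$ is spin and $\widehat A(M)\neq0$, that theorem puts zero in the spectrum of $D$. We show that the spectral density of $[-\lambda,\lambda]$ is then at least $e^{-c/\lambda}$.

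Two examples show that a condition of this strength is needed. In the first, $P_0=0$ and $N(\lambda)\leq e^{-c/\lambda}$, so the Novikov-Shubin invariants are infinite, and yet the index pairs non-trivially with the fundamental class. Its powers show that ``every $m$'' cannot be replaced by any one value of $m$. The second concerns the untwisted signature operator, for which Azzali, Goette and Schick \cite{AGS} removed all spectral hypotheses in the case of families of coverings. We give a foliation with no leafwise $L^2$ harmonic forms and with $\int_FL(TF)\neq0$. So the first step of the program of \cite{BH11} fails for general foliations, even with trivial coefficients.

We owe to \cite{Con86} the idea of passing, by a Thom isomorphism, to a space on which the holonomy is triangular with controlled diagonal. Connes uses the bundle of transverse metrics. We use the flag bundle, followed by a Euclidean space, which makes every step explicit. The Bott element is spread over a ball of radius comparable to $\log\Lambda(R)$, where $R$ is the propagation needed to resolve the spectrum at scale $1/R$. All losses are then powers of $\Lambda(R)$, and thinness absorbs them. Our bookkeeping, by tempered families modulo negligible ones, is borrowed from Colombeau's algebras of generalized functions.

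The paper is arranged as follows. Section 1 sets up notation. In Section 2 we define $\fA$ and show that the index and the index bundle of a thin operator have the same class in $\oK_0(\fA)$. Section 3 transfers the Chern character to the flag bundle and contains the estimates. The main theorem is proved in Section 4, and the examples are in Section 5.

The graph is assumed Hausdorff throughout, and Haefliger classes are compared only through their pairings with currents. For Riemannian foliations with smooth spectral projections, the finite bound of \cite{BH-II} is better than ours.

\section{Notation and Review}\label{review}

Let $M$ be a closed Riemannian manifold and $F$ a smooth foliation of even dimension $p$ and codimension $q\geq1$, with $TF$ spin. Let $\cG$ be a Hausdorff groupoid between the monodromy and holonomy groupoids of $F$, with source fibers $\wL_x$. Let $E$ be a Hermitian bundle with connection over $M$, and $D$ the Dirac operator on the $\wL_x$ with coefficients in $E$. Write $\alpha=\pi_+-\pi_-$ for the grading and $P_0=P_0^+\oplus P_0^-$ for the projection onto the kernel of $D$. If $k_\lambda$ is the Schwartz kernel of the spectral projection of $|D|$ for $(0,\lambda]$, set
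$$
N(\lambda)=\int_M\tr k_\lambda(x,x)\,dx .
$$
With $\Lambda$ as in the introduction, cutting a path in two gives $\Lambda(2R)\leq\Lambda(R)^2$. So $R\leq\Lambda(R)\leq e^{cR}$ for $R\geq1$, and multiplying $R$ by a constant changes $\Lambda(R)$ at most by a fixed power. The letter $c$ denotes constants which may change from line to line.

\begin{definition}
A sequence of numbers indexed by $R=1,2,\dots$ is \emph{tempered} if it is $O(\Lambda(R)^m)$ for some $m$, and \emph{negligible} if it is $O(\Lambda(R)^{-m})$ for every $m$.
\end{definition}

If $D$ is thin, then $N(c/R)$ is negligible for each $c$.

Choose a finite good cover by foliation charts $U_i'$, and smaller charts $U_i\Subset U_i'$ which still cover $M$. Let $T\Subset T'$ be the corresponding complete transversals, regarded as bounded open subsets of $\R^q$. The restriction $G$ of $\cG$ to $T$ is a Hausdorff \'etale groupoid. It is generated by the symmetric set $S$ of arrows joining plaques which meet, and the holonomy maps of these arrows have uniformly bounded derivatives of each order. Write $|\gamma|$ for word length, $h_\gamma$ for the holonomy germ, and $G_t$ for the set of arrows with source $t$. Then
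\begin{equation}\label{growth}
\|dh_\gamma\|\leq\Lambda(R)^c\qquad\text{for }|\gamma|\leq R .
\end{equation}
Functions on $G$ are called kernels and are multiplied by convolution. The \emph{length} of a kernel is the supremum of $|\gamma|$ on its support.

Let $C$ be a closed holonomy invariant current of dimension $2k$ on $T'$. It pairs with the Haefliger cohomology $\oH^{2k}_c(M/F)$ of \cite{Hae80}. The compactly supported forms on $G$ are a differential algebra, on which $\omega\mapsto\langle C,\omega|_T\rangle$ is a closed graded trace. For an idempotent $e$ put
$$
\ch_j(e)=\frac1{j!}\Bigl(\frac{-1}{2\pi i}\Bigr)^j\tr\bigl(e(de)^{2j}\bigr)\big|_{\rm units}.
$$
We normalize all pairings of cyclic cocycles with $\oK_0$ in this way. Over a non-unital algebra, a class is a difference $[e]-[e_0]$ with $e_0$ the scalar part of $e$, and we subtract before taking the trace.

Choose $\phi_i\in C_c^\infty(U_i)$ with $\sum\phi_i^2=1$. These functions cut a section over $\wL_t$ into pieces, one for each $\gamma\in G_t$. After trivializing the bundles and the leafwise half densities, we get grading preserving isometries
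$$
\cV:L^2(\wL_t)\longrightarrow\ell^2(G_t)\otimes\cH,
$$
where $\cH$ is a space of vector valued $L^2$ functions on $\R^p$, with its Hermite basis. Conjugation by $\cV$ takes smooth compactly supported kernels on $\cG$ into $C_c^\infty(G,\cR)$, where $\cR$ denotes the rapidly decreasing matrices. It induces the Morita isomorphism $\oK_0(C^*_r(\cG))\simeq\oK_0(C^*_r(G))$. In this picture the Chern character $\ch_a$ of \cite{BH-I} is given by the forms $\ch_j$, and the index theorem says that $\Ind_a(D^+)\in\oK_0(C_c^\infty(G,\cR))$ satisfies
\begin{equation}\label{indexformula}
\langle C,\ch_a(\Ind_a(D^+))\rangle=\Bigl\langle C,\int_F\widehat A(TF)\ch(E)\Bigr\rangle .
\end{equation}
See \cite{BH-I}, and also \cite[III.7]{Con94} and \cite{GL06}.

We use two more standard facts. If $\widehat g\in C_c^\infty(\R)$, then $g(D)$ has a smooth compactly supported kernel on $\cG$, \cite{Roe87}. Hence $\cV g(D)\cV^*\in C^*_r(G)\otimes\cK$ for all $g\in C_0(\R)$, where $\cK$ denotes the compact operators on $\cH$. Secondly, the image of $\Ind_a(D^+)$ in $\oK_0(C^*_r(G))$ is represented by the graph projection of $D^+$ minus $\pi_-$.

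\section{The $K$-theory class of the index bundle}\label{algebra}

A measurable kernel $w$ defines matrices $\pi_t(w)=(w(\gamma\gamma'^{-1}))_{\gamma,\gamma'\in G_t}$. The kernels for which the essential supremum $\|w\|$ of $\|\pi_t(w)\|$ is finite form the von Neumann algebra $W(G)$. For continuous kernels this is the actual supremum. Put
$$
\|w\|_2^2=\int_T\sum_{\gamma\in G_t}|w(\gamma)|^2\,dt,\qquad\text{so that}\quad\|vw\|_2\leq\|v\|\,\|w\|_2 .
$$
Lebesgue measure is not invariant, so $\|w^*\|_2$ and $\|w\|_2$ may be very different. For a smooth kernel $a$, let $\pa^\mu a$ denote its partial derivatives in the coordinates of the range.

The first lemma is an instance of Herz's construction of Schur multipliers. It keeps the volume growth of the leaves out of our estimates.

\begin{lemma}\label{schur}
For each $n$ there is an $m$ with the following property. Let $b\geq2$, let $(g_i)_{i\in I}$ be elements of $GL_n(\C)$, and let $A=(A_{ij})$ be a bounded operator on $\ell^2(I)\otimes\cH$ with $A_{ij}=0$ unless $\|(g_ig_j^{-1})^{\pm1}\|\leq b$. Then the matrix $(A_{ij}\otimes g_ig_j^{-1})$ has norm at most $b^m\|A\|$.
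\end{lemma}

\begin{proof}
The Haar measure of $B_b=\{g:\|g^{\pm1}\|\leq b\}$ is bounded by a power of $b$. Set $\xi(g)=g\,1_{B_{2b}}(g)$ and $\eta(g)=g^{-1}1_{B_2}(g)$. If $g_ig_j^{-1}\in B_b$, then
$$
\operatorname{vol}(B_2)\,g_ig_j^{-1}=\int\xi(g_ig)\,\eta(g_jg)\,dg .
$$
So each entry of $g_ig_j^{-1}$ is a sum of $n$ inner products $\langle\xi_i,\eta_j\rangle$ of vectors in $L^2(GL_n(\C))$ whose norms are bounded by a power of $b$. Entrywise multiplication by $\langle\xi_i,\eta_j\rangle$ has norm at most $\sup\|\xi_i\|\sup\|\eta_j\|$.
\end{proof}

We shall use the following \emph{triangular expansion}. Suppose that each of $j$ operators is the sum of a block diagonal part and a strictly triangular part, with $m$ blocks. Their product is then a sum of at most $(j+1)^m$ words. Each word has fewer than $m$ strictly triangular factors, separated by products of consecutive diagonal parts.

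Let $G$ act on a manifold $Y$ fibered over the transversal, and let $V\to Y$ be an equivariant bundle with a Hermitian metric, not necessarily invariant. In this section $Y=T$. In the next it will be a product of the transversal with a compact manifold and a Euclidean space, and all metrics will be translation invariant. Call $V$ \emph{tempered} if the supremum of the norms of its transport maps along arrows of length at most $R$ is tempered.

For $y\in Y$ over $t$, a smooth kernel $a$ acts by convolution on families of germs of sections of $V$ at the points $\gamma y$, $\gamma\in G_t$. So it acts on their $r$-jets, by an operator $\pi^r_y(a)$ on the Hilbert sum $\bigoplus_\gamma(J^rV)_{\gamma y}$. The map $\pi_y^r$ is multiplicative. The $(\gamma,\gamma')$ entry of $\pi^r_y(a)$ is
\begin{equation}\label{entry}
\sum_{|\mu|\leq r}\pa^\mu a(\gamma\gamma'^{-1})\;M_\mu\circ(\gamma\gamma'^{-1})_*,
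\end{equation}
where $M_\mu$ is the bounded operator of multiplication by the jet of the $\mu$-th Taylor monomial.

\begin{lemma}\label{jets}
(i) If the transport in $V$ along $S$ is bounded, and $V$ has an invariant filtration with tempered quotients, then $V$ is tempered. In particular the jet bundles of functions on $T$ are tempered.

(ii) Let $a_R$ be smooth kernels of length $O(R)$. If $J^rV$ is tempered and $\|\pa^\mu a_R\|$ is tempered for $|\mu|\leq r$, then $\sup_y\|\pi_y^r(a_R)\|$ is tempered. For jets of functions on $T$ the converse holds.
\end{lemma}

\begin{proof}
For (i), write an arrow as a product of generators and use the triangular expansion. For jets of functions the quotients are symmetric powers of $T^*T$, and \eqref{growth} applies. The first part of (ii) follows from \eqref{entry} and Lemma \ref{schur}. For the converse, apply $\pi_t^r(a)$ to jets of locally constant functions. The components of the result are given by the $\pi_t(\pa^\mu a)$.
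\end{proof}

\begin{definition}
A family $(a_R)$ in $C_c^\infty(G)$ is \emph{moderate} if $\|a_R\|$ is bounded, $a_R$ has length $O(R)$, and $\|\pa^\mu a_R\|$ is tempered for every $\mu$. A family $(n_R)$ in $W(G)$ is \emph{negligible} if $\|n_R\|$ is bounded and $\|n_R\|_2+\|n_R^*\|_2$ is negligible.

Let $\fA$ be the set of $w\in W(G)$ such that for every $\epsilon>0$ there are a moderate family and a negligible family with $\sup_R\|w-a_R-n_R\|\leq\epsilon$.
\end{definition}

\begin{proposition}
The moderate families form a $*$-algebra. So do the negligible families, and they are stable under multiplication by moderate ones. Hence $\fA$ is a $C^*$-algebra containing $C^*_r(G)$.
\end{proposition}

\begin{proof}
Products of moderate families are moderate by Lemma \ref{jets}(ii). Derivatives in the source coordinates are combinations of the $\pa^\mu a$, with coefficients which are entries of the transport in the dual jet bundle. So adjoints are moderate by Lemma \ref{schur}.

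For negligible families, the only point is to bound $\|n_Ra_R\|_2$. Let $J(\gamma)=|\det dh_\gamma|^{-1/2}$. Pointwise multiplication by $J$ respects convolution, and a change of variables gives $\|w\|_2=\|(Jw)^*\|_2$. Therefore $\|n_Ra_R\|_2\leq\|Ja_R\|\,\|n_R\|_2$, and $\|Ja_R\|$ is tempered by Lemma \ref{schur}. Finally, $\fA$ is norm closed by its definition, and constant families in $C_c^\infty(G)$ are moderate.
\end{proof}

\begin{lemma}\label{poly}
Let $a=a^*\in C_c^\infty(G,\cR)$ with $\|a\|\leq1$. Let $p_R$ be polynomials of degree $O(R)$, uniformly bounded on $[-1,1]$. If $b$ is a finite matrix over $C_c^\infty(G)$, then the matrix entries of $b\,p_R(a)\,b$ are moderate.
\end{lemma}

\begin{proof}
By Lemma \ref{jets}(ii) we need only show that $\|p_R(X)\|$ is tempered, uniformly in $t$, where $X=\pi^r_t(a)$. The coefficients of $p_R$ in the Chebyshev polynomials $\mathsf T_j$ are bounded, and
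$$
\begin{pmatrix}\mathsf T_{j+1}(X)\\ \mathsf T_j(X)\end{pmatrix}=A(X)^j\begin{pmatrix}X\\1\end{pmatrix},
\qquad A(X)=\begin{pmatrix}2X&-1\\1&0\end{pmatrix}.
$$
Write $X=X_0+X_1$, with $X_0$ diagonal and $X_1$ strictly triangular for the filtration of jets by order. The entries of $A(X_0)^j$ are, up to sign, Chebyshev polynomials of the second kind $\mathsf U_i(X_0)$ with $i\leq j$. Now $\mathsf U_i(X_0)$ is the kernel $\mathsf U_i(a)$ multiplied by the transport in symmetric powers of $T^*T$. This kernel has norm at most $i+1$ and length $O(i)$. By Lemma \ref{schur}, $A(X_0)^j$ has tempered norm for $j=O(R)$. By the triangular expansion, so does $A(X)^j$.
\end{proof}

\begin{proposition}\label{Kequality}
If $D$ is thin, then $\cV P_0^\pm\cV^*\in\fA\otimes\cK$, and the image of $\Ind_a(D^+)$ in $\oK_0(\fA)$ is $[P_0^+]-[P_0^-]$.
\end{proposition}

\begin{proof}
We suppress $\cV$. Choose a real odd function $g$ with $\widehat g\in C_c^\infty(\R)$, $|g|\leq1$ and $g'(0)>0$. Choose a continuous $h:\R\to[0,1]$ with $h(0)=1$, supported in an interval on which $g(x)/x\geq g'(0)/2$. Let $f$ be either $\sgn$ or the characteristic function of $\{0\}$. We claim that
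$$
w=(h^2f)(D)=h(D)\,f(g(D))\,h(D)
$$
lies in $\fA\otimes\cK$. Since $h(D)\in C^*_r(G)\otimes\cK$, the operator $w$ is the norm limit of its finite corners. So it suffices to treat its matrix entries.

Let $f_R$ agree with $f$ at $0$ and outside $(-1/R,1/R)$, and interpolate linearly in between. The operator $n_R=h(D)(f-f_R)(g(D))h(D)$ is self-adjoint, has norm at most one, and has spectral support in $0<|D|\leq c/R$. Each of its entries therefore has $\|\cdot\|_2^2\leq cN(c/R)$, and the entries are negligible. By Jackson's theorem, $f_R$ is within $\epsilon$ on $[-1,1]$ of a polynomial $p_R$ of degree $O(R/\epsilon)$. Choose a finite matrix $b$ over $C_c^\infty(G)$ within $\epsilon$ of $h(D)$. Then $\|w-b\,p_R(g(D))\,b-n_R\|\leq c\epsilon$, and Lemma \ref{poly} proves the claim.

It follows that $\psi(D)\in\fA\otimes\cK$ whenever $\psi$ vanishes at infinity, is continuous away from $0$, and has one-sided limits at $0$. In particular this holds for $P_0$, and so for $P_0^\pm$. Put $\theta_s(x)=2(1-s)\arctan x+s\pi\sgn x$ for $0\leq s\leq1$. Since $\theta_s$ is odd,
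$$
e_s=\tfrac12\bigl(1+\alpha\cos\theta_s(D)+\sin\theta_s(D)\bigr)
$$
is a norm continuous path of projections in $\pi_-+\fA\otimes\cK$. It starts at the graph projection and ends at $\pi_-+\alpha P_0$.
\end{proof}

\section{The Chern character on the flag bundle}\label{chern}

Fix the current $C$, of dimension $2k$. Choose $\chi\in C_c^\infty(T')$ equal to one on $\overline T$, and an integer $r$ such that $\chi C$ has order at most $r-2$. Let $G'$ be $G$ with the points of $T'\setminus T$ added as units.

Let $\Fl$ be the manifold of complete flags in $\C^q$, of complex dimension $\ell$. The derivatives $dh_\gamma$ make $G'$ act on $Z=T'\times\Fl$. Let $L$ be the anticanonical bundle of $\Fl$, so that $\int c_1(L)^\ell\neq0$. Embed it in a trivial Hermitian bundle, and embed $L^n$, $n\geq0$, by the tensor power, with orthogonal projection $p_n$. Let $u(\gamma,z):L_z\to L_{\gamma z}$ be the natural action divided by its norm. The formula
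$$
\Phi_n(w)(\gamma,z)=w(\gamma)\,u(\gamma,z)^{\otimes n},\qquad\Phi_n(1)=p_n,
$$
defines a $*$-homomorphism into matrix valued kernels on $G'\ltimes Z$. It preserves $\|\cdot\|$, because $u$ is a unitary cocycle. Integration over $\Fl$ followed by $C$ is a closed invariant current, denoted $C\times\Fl$.

\begin{proposition}\label{splitting}
There are rational numbers $\epsilon_0,\dots,\epsilon_{2k+2\ell}$ such that for all $x\in\oK_0(C_c^\infty(G,\cR))$,
$$
\langle C,\ch_a(x)\rangle=\sum_n\epsilon_n\langle C\times\Fl,\ch_a(\Phi_{n*}x)\rangle .
$$
\end{proposition}

\begin{proof}
Let $\nabla$ be the connection induced on $L^n$ by its embedding, and $n\Omega$ its curvature. Write $\nabla u=\eta u$, where $\eta$ is a scalar one form on $G'\ltimes Z$. For an idempotent $e$ set $\tilde e=\Phi_n(e)$. From $p_n(dp_n)p_n=0$ we get
$$
\tilde e(d\tilde e)^2\tilde e=\tilde e(\nabla\tilde e)^2\tilde e+\tilde e(dp_n)^2\tilde e
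=\Phi_n\bigl(e(de+n\,\eta\cdot e)^2e+n\,e\Omega e\bigr),
$$
where $\eta\cdot e$ is the pointwise product. As $\Phi_n$ does not change traces at the units, $\int_\Fl\ch_{k+\ell}(\tilde e)$ is a polynomial in $n$ of degree at most $2k+2\ell$.

Consider the coefficient of $n^\ell$. Each word in it has exactly $\ell$ letters $\eta$ or $\Omega$, and its other factors are pulled back from the transversal. Its integral over $\Fl$ vanishes unless these letters have total degree $2\ell$, that is, unless all of them are $\Omega$. In that case, in each term of the convolution, they restrict on a fiber to $g_1^*\Omega\wedge\dots\wedge g_\ell^*\Omega$ for some $g_i\in GL_q(\C)$. This group is connected, so the integral is $\int\Omega^\ell$. There are $\binom{k+\ell}{\ell}$ such words, and deleting the letters $\Omega$ from any of them leaves $e(de)^{2k}$. So the coefficient is
$$
\ch_k(e)\int_\Fl c_1(L)^\ell/\ell!\,.
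$$
Lagrange interpolation now gives the $\epsilon_n$.
\end{proof}

Let $L_1,\dots,L_q$ be the successive quotients of the tautological flag, with their standard metrics. Let $e^{\kappa_i(\gamma,z)}$ be the norm of the action of $dh_\gamma$ on $L_i$. Then $\kappa=(\kappa_i)$ is a smooth cocycle with values in $\R^q\subset\C^q$, and by \eqref{growth},
\begin{equation}\label{kappa}
|\kappa(\gamma,z)|\leq c\log\Lambda(R)\qquad\text{for }|\gamma|\leq R .
\end{equation}
Set $Y=Z\times\C^q$, with the action $\gamma(z,v)=(\gamma z,v+\kappa(\gamma,z))$, and let $H=G'\ltimes Y$. Define $W(H)$ and $\|\cdot\|_2$ using the product measure on $Y$. Let $H_\rho$ be the set of arrows with source and range in $Y_\rho=\{|v|<\rho\}$.

The bundle $TY\otimes\C$ has an invariant filtration with line bundle quotients. These are trivial bundles, coming from $\C^q$; the bundles $L_i^*\otimes L_j$ for $i<j$ and their conjugates, coming from $\Fl$; and the $L_i$, coming from $T'$. So the bundle $J^r$ of $r$-jets of complex forms on $Y$ also has an invariant filtration with line bundle quotients, say $m$ of them, and on each quotient the transport has norm at most $ce^{c|\kappa|}$. On $H_\rho$ we have $|\kappa|\leq2\rho$, \emph{however long the arrow is}. Thus
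\begin{equation}\label{box}
\text{on $H_\rho$, the transport in the quotients and the Jacobian are at most }ce^{c\rho}.
\end{equation}

Kernels on $H$, and more generally forms on $H$, act by convolution on the Hilbert sum of the $J^r_{\gamma y}$. We again write $\pi_y^r$ for this action, and we set
$$
\|a\|_{(r)}=\sup_y\max\bigl(\|\pi^r_y(a)\|,\|\pi^r_y(a^*)\|\bigr).
$$
This norm is submultiplicative, and it dominates a multiple of $\|a\|$. By \eqref{kappa} and Lemma \ref{jets}, applied to $V=\wedge T^*Y\otimes L^n$,
\begin{equation}\label{lift}
\|\Phi_n(a_R)\|_{(r)}\text{ is tempered for every moderate family }(a_R).
\end{equation}

Consider the $*$-algebra spanned by the smooth compactly supported kernels on $H_\rho$ which lie over $G$, the functions in $C_c^\infty(\Fl\times\{|v|<\rho\})$ viewed as kernels on the units, and the identity. Let $\cB_\rho$ be its completion for $\|\cdot\|_{(r)}$. The elements of $\cB_\rho$ are $C^r$ kernels, and $\cB_\rho\subset\C1+W(H_\rho)$.

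\begin{lemma}\label{calculus}
If $x$ is a self-adjoint matrix over $\cB_\rho$ and $f\in C_c^\infty(\R)$, then $f(x)$ is a matrix over $\cB_\rho$, and
$\|f(x)\|_{(r)}\leq c_f\,e^{c\rho}(1+\|x\|_{(r)})^m$.
\end{lemma}

\begin{proof}
Outside $Y_\rho$ the element $x$ acts by its scalar part. So we may take $y\in Y_\rho$ and keep only the arrows in $H_\rho$. Split the filtration of $J^r$ orthogonally, and write $\pi_y^r(x)=X_0+X_1$ with $X_0$ diagonal and $X_1$ strictly triangular. Transporting each quotient back to $y$ conjugates $X_0$ to $m$ copies of the self-adjoint operator $\pi_y(x)$. By \eqref{box}, $\|e^{itX_0}\|\leq ce^{c\rho}$ for all real $t$. The Duhamel series of $e^{it(X_0+X_1)}$ stops after $m$ terms, so
$$
\|e^{itx}\|_{(r)}\leq ce^{c\rho}(1+|t|\,\|x\|_{(r)})^m .
$$
Now use Fourier inversion.
\end{proof}

Put $j=k+\ell+q$. On the algebra which defines $\cB_\rho$, set
$$
\tau(a_0,\dots,a_{2j})=\Bigl\langle\chi C,\int_{\Fl\times\C^q}(a_0\,da_1\cdots da_{2j})|_Y\Bigr\rangle .
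$$
This is the cyclic cocycle of a closed graded trace. Indeed, on forms lying over $G$ the cutoff $\chi$ plays no role, and the current is closed and invariant. A form on $\Fl\times\C^q$ graded commutes with any other form after restriction to the units, and compactly supported exact forms on $\Fl\times\C^q$ have integral zero.

\begin{lemma}\label{cocycle}
The cocycle $\tau$ extends continuously to $\cB_\rho$. There is a $\theta\in(0,1)$ such that
$$
|\tau(a_0,\dots,a_{2j})|\leq c(1+\rho)^{2q}\,\|a_0\|_2^{\theta}\,\|a_0\|_{(r)}^{1-\theta}\prod_{i\geq1}\|a_i\|_{(r)} .
$$
\end{lemma}

\begin{proof}
The exterior derivative is a bounded bundle map $J^r\to J^{r-1}$, and $(da)\xi=d(a\xi)-a\,d\xi$. So $\|\pi^{r-1}_y(da)\|\leq c\|a\|_{(r)}$. Let $\omega=da_1\cdots da_{2j}$. By the trace property we may compute $\tau$ from $\zeta=(\omega a_0)|_Y$, which vanishes outside $Y_\rho$.

The $(r-1)$-jet of $\zeta$ at $y$ is obtained by applying a diagonal entry of $\pi_y^{r-1}(\omega a_0)$ to the jet of the function $1$. Hence $\|\zeta\|_{C^{r-1}}\leq c\prod_{i\geq0}\|a_i\|_{(r)}$, which gives the continuous extension. Next, $\zeta(y)$ is a component of the image under $\pi^0_y(\omega)$ of the vector of zero forms $(a_0(\gamma))_{\gamma\in H_y}$. Hence $\|\zeta\|_{L^2}\leq c\|a_0\|_2\prod_{i\geq1}\|a_i\|_{(r)}$. The Gagliardo-Nirenberg inequality gives
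$$
\|\chi\zeta\|_{C^{r-2}}\leq c\|\zeta\|_{L^2}^\theta\|\zeta\|_{C^{r-1}}^{1-\theta},
$$
and likewise for any other fixed cutoff in $C_c^\infty(T')$. As $\chi C$ has order at most $r-2$, the estimate follows.
\end{proof}

We now pass to families. Let $\cW$ be the algebra of norm bounded families $(\lambda1+w_R)$, with $\lambda\in\C$ and $w_R\in W(H_{K\log\Lambda(R)})$ for some $K$ independent of $R$. With the supremum norm it is an increasing union of $C^*$-algebras. Let $\cN$ consist of the families with $\lambda=0$ and $\|w_R\|_2$ negligible. By the Jacobian bound in \eqref{box}, $\cN$ is stable under adjoints. So it is a \emph{two sided} ideal in $\cW$. Write $|\cdot|$ for the norm of the $C^*$-algebra $\overline\cW/\overline\cN$.

Let $\cD\subset\cW$ be the $*$-algebra of families $(a_R)$ with $a_R\in\cB_{K\log\Lambda(R)}$ for some $K$, and with $\|a_R\|_{(r)}$ tempered. Let $\cQ$ be the closure of its image in $\overline\cW/\overline\cN$. Finally, let $\widetilde\C$ be the space of complex sequences modulo negligible sequences. By Lemma \ref{cocycle} and cyclicity, $\tau$ defines a cyclic cocycle on $\cD/(\cD\cap\cN)$ with values in $\widetilde\C$.

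\begin{proposition}\label{pairing}
The map $\oK_0(\cD/(\cD\cap\cN))\to\oK_0(\cQ)$ is an isomorphism. So $\tau$ defines a homomorphism $\tau_*:\oK_0(\cQ)\to\widetilde\C$.
\end{proposition}

\begin{proof}
We omit matrix sizes. Let $x=x^*\in\cD$ and $f\in C_c^\infty(\R)$. Then $f(x)\in\cD$ by Lemma \ref{calculus}, because $e^{c\rho}$ is a power of $\Lambda(R)$.

Suppose that $f$ vanishes near the spectrum of $x$ in $\cQ$. Choose a continuous $g$ which is one on the support of $f$ and zero on that spectrum. Then $|g(x)|=0$, so $g(x)=n+s$ with $n\in\cN$ and $\|s\|\leq1/2$. From $f(x)=f(x)g(x)$ we get $f(x)=f(x)n(1-s)^{-1}\in\cN$.

This has two consequences. First, every projection of $\cQ$ is close to the image of an idempotent of $\cD/(\cD\cap\cN)$. To see this, approximate it by some $x=x^*\in\cD$, and apply a function equal to $0$ near $0$ and to $1$ near $1$. So the map is onto. Secondly, if $z\in\cD$ is invertible in $\cQ$, then it is invertible modulo $\cD\cap\cN$. Here we apply to $z^*z$ and $zz^*$ a function equal to $1/t$ near their spectra.

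Now let $e,e'$ be idempotents of $\cD/(\cD\cap\cN)$ whose images are conjugate by an invertible $w$ in $\cQ$. If $v\in\cD$ is close to $w$, so is $e've+(1-e')v(1-e)$. This element is therefore invertible, and it conjugates $e$ to $e'$. So the map is injective.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

\begin{theorem}\label{extension}
Let $F$ be any foliation of a closed manifold, with $\cG$ Hausdorff. For every closed holonomy invariant current $C$ of even dimension there is a homomorphism $\ch_C:\oK_0(\fA)\to\C$ such that the composition
$$
\oK_0(C_c^\infty(G,\cR))\longrightarrow\oK_0(C^*_r(G))\longrightarrow\oK_0(\fA)\xrightarrow{\ \ch_C\ }\C
$$
is $x\mapsto\langle C,\ch_a(x)\rangle$.
\end{theorem}

The construction of $\ch_C$ below involves no Dirac operator, so the following definition uses only the projections $P_0^\pm$.

\begin{definition}
If $P_0^\pm\in\fA\otimes\cK$, the Chern character of the index bundle is given by $\langle C,\ch(P_0)\rangle=\ch_C([P_0^+]-[P_0^-])$.
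\end{definition}

\begin{theorem}\label{main}
Let $\cG$ be Hausdorff and let $D$ be thin. Then $\ch(P_0)$ is defined, and for every closed holonomy invariant current $C$ of even dimension,
$$
\langle C,\ch(P_0)\rangle=\langle C,\ch_a(\Ind_a(D^+))\rangle=\Bigl\langle C,\int_F\widehat A(TF)\ch(E)\Bigr\rangle .
$$
\end{theorem}

Theorem \ref{main} follows from Theorem \ref{extension}, Proposition \ref{Kequality} and \eqref{indexformula}. We prove Theorem \ref{extension} in three lemmas.

Let $\beta$ be a smooth projection valued function on $\C^q$, equal to a constant $\beta_\infty$ outside the unit ball, with $\int\ch_q(\beta)=1$. Put $\beta'=\beta-\beta_\infty$. Let $\phi:\C^q\to[0,1]$ be smooth, equal to one on the unit ball, and supported in the open ball of radius two. For a function $f$ on $\C^q$ write $f_\rho(v)=f(v/\rho)$. Fix $n$, and for a matrix $w$ over $\C1+W(G)$ define
$$
X_\rho(w)=\beta_\infty+\tfrac12\bigl(\phi_\rho\,\Phi_n(w)\,\beta'_\rho+\beta'_\rho\,\Phi_n(w)\,\phi_\rho\bigr).
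$$
Here $\Phi_n(w)$ is pulled back to $H$, and the matrices $\beta$ act on a separate tensor factor. Call a sequence $(\rho_R)$ \emph{$K$-admissible} if $\rho_R/\log\Lambda(R)$ is bounded above and is at least $K\geq1$. For such a sequence write $X(w)=(X_{\rho_R}(w))_R$.

\begin{lemma}\label{thom}
If $w$ is a matrix over the unitalization $\fA^+$, then $X(w)$ defines a matrix over $\cQ$. If $e$ is an idempotent matrix over $\fA^+$, then $|X(e)^2-X(e)|\to0$ as $K\to\infty$, uniformly for $e$ in a compact set.
\end{lemma}

\begin{proof}
The map $w\mapsto X(w)-\beta_\infty$ is linear of norm at most one, and it makes sense for families. It takes constants and moderate families into $\cD$, by \eqref{lift}. It takes negligible families into $\cN$, because $\{|v|<2\rho_R\}$ has tempered volume. This proves the first statement.

Let $a=(a_R)$ be a moderate family plus a constant, and let $b$ be the operator of $\Phi_n(a_R)$ on $\ell^2(H_y)$. For a real linear form $\xi$ on $\C^q$, consider $t\mapsto e^{it\xi(v)}be^{-it\xi(v)}$. Its matrix coefficients between finitely supported unit vectors are trigonometric sums bounded by $\|b\|$. By \eqref{kappa}, their frequencies are at most $c|\xi|\log\Lambda(R)$. Bernstein's inequality gives
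$$
\|[e^{i\xi(v)},b]\|\leq c|\xi|\log\Lambda(R)\,\|b\| .
$$
By Fourier inversion, the commutators of $b$ with $\phi_{\rho_R}$ and $\beta'_{\rho_R}$ are $O(1/K)$, uniformly in $R$. Since $\phi\beta'=\beta'$ and $\beta_\infty\beta'+\beta'\beta_\infty+\beta'^2=\beta'$, we obtain
$$
X(a)^2-X(a)=\beta'_\rho\,\Phi_n(a^2-a)\,\beta'_\rho+O(1/K).
$$
Choose $a$ so that $e-a$ is within $\epsilon$ of a negligible family. Then $a^2-a$ is within $c\epsilon$ of a negligible family, with $c$ depending only on $\|e\|$ and the matrix size. So $|X(e)^2-X(e)|\leq c\epsilon+O(1/K)$. The uniformity holds because $X$ is Lipschitz.
\end{proof}

For $K$ large, $X(e)$ therefore has a Riesz idempotent $\widetilde X(e)$ over $\cQ$. Two $K$-admissible sequences are joined by a segment of $K$-admissible sequences, along which $X(e)$ is norm continuous. So the class $[\widetilde X(e)]-[\beta_\infty]$ does not depend on the sequence. It is additive in $e$ and, by Lemma \ref{thom}, invariant under homotopies of $e$. We get homomorphisms
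$$
c^n:\oK_0(\fA^+)\longrightarrow\widetilde\C,\qquad c^n[e]=\tau_*\bigl([\widetilde X(e)]-[\beta_\infty]\bigr).
$$

\begin{lemma}\label{converge}
Every sequence $(c_R)$ representing $c^n[e]$ converges.
\end{lemma}

\begin{proof}
Since $\Lambda(R)\leq\Lambda(R+1)\leq\Lambda(R)^2$, the shift $R\mapsto R+1$ preserves $\cW$, $\cN$ and $\cD$, and it commutes with $\tau$. It carries the family $X(e)$ built from $(\rho_R)$ to the one built from $(\rho_{R+1})$, which is also $K$-admissible. So $c_{R+1}-c_R$ is negligible. As $\Lambda(R)\geq R$, it is summable.
\end{proof}

\begin{lemma}\label{agree}
If $x\in\oK_0(C_c^\infty(G,\cR))$, then $c^n(x)$ converges to $\langle C\times\Fl,\ch_a(\Phi_{n*}x)\rangle$.
\end{lemma}

\begin{proof}
For $0\leq s\leq1$, let $H^s$ be defined like $H$, with $s\kappa$ in place of $\kappa$. Denote its norm by $\|\cdot\|_{(r),s}$ and its cocycle by $\tau^s$. Let $\cE$ be the completion of $C_c^\infty(G)$ for the submultiplicative norm $\sup_s\|\Phi_n(a)\|_{(r),s}$. It maps continuously to $C^*_r(G)$. The cocycle of $C\times\Fl$, pulled back by $\Phi_n$, is continuous on $\cE$, by the first estimate in the proof of Lemma \ref{cocycle}.

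An element of $C_c^\infty(G,\cR)$ is a matrix over $\cE$ with summable entries. By truncation and holomorphic functional calculus, we may therefore represent $x$ by a difference of finite idempotent matrices over $\cE^+$. This changes neither its image in $\oK_0(\fA)$ nor its pairing with that cocycle. Let $e$ be one of these idempotents, and let $x_s$ be $X_1(e)$ computed in $H^s$.

For $a\in C_c^\infty(G)$, the commutator of $\Phi_n(a)$ with $\phi$ in $H^s$ is the pointwise product of $\Phi_n(a)$ with $\phi(v+s\kappa)-\phi(v)$. Its $\|\cdot\|_{(r),s}$ norm is $O(s)$, and the same holds for $\beta'$. By density, these commutators tend to zero for all $a\in\cE$. The computation in Lemma \ref{thom} then gives $\|x_s^2-x_s\|_{(r),s}\to0$. So for small $s$, the element $x_s$ has a Riesz idempotent $\tilde x_s$ for this norm, and $\|\tilde x_s-x_s\|_{(r),s}\to0$. The cocycles $\tau^s$ are uniformly bounded on elements supported in $|v|<2$. Hence
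$$
\lim_{s\to0}\tau^s(\tilde x_s,\dots,\tilde x_s)=\lim_{s\to0}\tau^s(x_s,\dots,x_s)=\tau^0(x_0,\dots,x_0).
$$
The last equality is clear when $e$ is replaced by a compactly supported kernel, and it follows in general by density.

The groupoid $H^0$ is a product, and we may compactify its factor $\C^q$ to a sphere. Then $\tau^0$ is the cup product of the cocycle of $\chi C\times\Fl$ with the fundamental class of the sphere, and
$$
x_0=\Phi_n(e)\otimes\beta+(1-\Phi_n(e))\otimes\beta_\infty .
$$
The second summand is constant along the sphere and pairs to zero. Since $\int\ch_q(\beta)=1$, the first pairs to $\langle\chi C\times\Fl,\ch_{k+\ell}(\Phi_n(e))\rangle$.

Finally, take $s=1/\rho_R$. The dilation $v\mapsto sv$ is an isomorphism $H\to H^s$. It carries $X_{\rho_R}(e)$ to $x_s$ and $\tau$ to $\tau^s$, and it changes the jet norms by at most a power of $\rho_R$. So the $\tilde x_s$, replaced by $\beta_\infty$ for finitely many $R$, form an idempotent over $\cD$ with image $\widetilde X(e)$. Thus $c^n[e]$ converges to the number just found. Now take the difference over the two idempotents.
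\end{proof}

Define $\ch_C=\sum_n\epsilon_n\lim c^n$, with the $\epsilon_n$ of Proposition \ref{splitting}. By that proposition and Lemma \ref{agree}, it has the property required in Theorem \ref{extension}. This proves Theorems \ref{extension} and \ref{main}.

\begin{corollary}\label{lower}
Let $\cG$ be Hausdorff, and suppose that $P_0$ vanishes on almost every leaf. Assume one of the following.

(i) The class $\int_F\widehat A(TF)\ch(E)$ pairs non-trivially with some closed holonomy invariant current.

(ii) $M$ is oriented and $\int_M\widehat A(TF)\ch(E)\,Q\neq0$ for some polynomial $Q$ in the Pontryagin classes of the normal bundle. For instance, $E$ is trivial and $\widehat A(M)\neq0$.

\noindent Then there are constants $m$ and $c$ such that, for all small $\lambda$,
$$
N(\lambda)\geq\Lambda(1/\lambda)^{-m}\geq e^{-c/\lambda}.
$$
\end{corollary}

\begin{proof}
If not, there are $\lambda_i\to0$ with $N(\lambda_i)\leq\Lambda(1/\lambda_i)^{-i}$. Choose integers $R_i\to\infty$ such that $R_i\lambda_i\to\infty$ so slowly that $\Lambda(R_i)\leq\Lambda(1/\lambda_i)^{\sqrt i}$ for large $i$. Then $N(c/R_i)$ is negligible along the sequence $(R_i)$, for each $c$. Everything above except Lemma \ref{converge} remains valid when $R$ runs only over the $R_i$. By Proposition \ref{Kequality}, the index is zero in $\oK_0$ of the resulting algebra $\fA$. So all the $c^n$ vanish on it. By Lemma \ref{agree} and Proposition \ref{splitting}, this contradicts (i).

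For (ii), lift $F$ to the bundle $M'$ of complete flags in the complexified normal bundle, and use the groupoid $\cG\ltimes M'$. By Lemma \ref{jets}(i), the holonomy growth of the lift is bounded by a power of $\Lambda$. The tautological line bundles $L_i$ on $M'$ carry unitary actions of this groupoid. So twisting $D$ by $\bigotimes L_i^{n_i}$ does not change the operator on any source fiber. Put $x_i=c_1(L_i)$. Case (i), for the fundamental class of $M'$, shows that $\int_{M'}\widehat A(TF)\ch(E)e^{\sum n_ix_i}=0$ for all integers $n_i$. The same then holds with any polynomial in the $x_i$ in place of the exponential. The polynomial $x_1^{q-1}x_2^{q-2}\cdots x_{q-1}\,Q$ contradicts (ii).
\end{proof}

\section{Examples}\label{examples}

Thinness does not force a spectral gap, even when the holonomy grows exponentially. Map the fundamental group of a genus two surface onto the group $\Z\wr\Z$ generated by $x\mapsto x+1$ and $x\mapsto\pi x$, acting on $\R P^1$, and take the holonomy groupoid of the suspension. The leafwise signature operator has non-zero kernel, and it has no gap since $\Z\wr\Z$ is amenable. Its non-zero spectrum comes from the Laplacian on functions. By \cite{BPS} and \cite{GS}, $N(\lambda)\leq\exp(-c\lambda^{-1}\log(1/\lambda))$, so the operator is thin.

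The next theorem shows that the logarithm in this bound is needed to apply Theorem \ref{main} in general, and that Corollary \ref{lower} is sharp. Like the example of \cite{BHW}, it is built from Lusztig's family of flat line bundles \cite{Lus}. The new feature is a hyperbolic monodromy.

\begin{theorem}\label{sol}
There is a real analytic foliation of codimension four of a closed $8$-manifold, and a leafwise flat Hermitian line bundle $E$, such that on the monodromy groupoid
$$
P_0=0,\qquad N(\lambda)\leq e^{-c/\lambda}\ \text{ for small }\lambda,\qquad\int_M\widehat A(TF)\ch(E)=\pm1 .
$$
Moreover, for each $m$ there is a foliation with $P_0=0$ and $N(\lambda)=O(\Lambda(1/\lambda)^{-m})$ for which the conclusion of Theorem \ref{main} fails.
\end{theorem}

\begin{proof}
Let $A\in SL_2(\Z)$ have trace greater than two. Let $M_0$ be the mapping torus of $(v,\xi)\mapsto(Av,{}^tA^{-1}\xi)$ on $\T^2\times\T^2$, with circle coordinate $t$. Put $M=M_0\times\T^3$, with coordinates $(z,\theta_1,\theta_2)$ on $\T^3$, and let $F$ be tangent to the $v$, $t$ and $z$ directions. The closed form
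$$
\omega=dv_1\wedge d\xi_1+dv_2\wedge d\xi_2+dt\wedge d\theta_1+dz\wedge d\theta_2
$$
is well defined on $M$ and vanishes on the leaves. Its class is integral by the Wang sequence, as $1$ is not an eigenvalue of $A$. Let $E$ have Chern form $\omega$. The bundle $TF$ is trivial, so the characteristic number is $\int_M\omega^4/4!=\pm1$.

After rescaling $t$, give the leaves the metric $dt^2+e^{2t}dx^2+e^{-2t}dy^2+dz^2$, where $x,y$ are eigencoordinates of $A$. Each $\wL_x$ is $\mathrm{Sol}\times\R$, and $E$ is trivial on it as a Hermitian bundle with connection. So $D^2$ is a sum of two copies of $D_{\rm Sol}^2-\pa_z^2$. It has no $L^2$ kernel, and it suffices to bound the spectral density $n(\lambda)$ of $D_{\rm Sol}$ for $[-\lambda,\lambda]$.

In the invariant frame, $D_{\rm Sol}=-i(\sigma_1e^{-t}\pa_x+\sigma_2e^t\pa_y+\sigma_3\pa_t)$, where the $\sigma_i$ are the Pauli matrices. The Fourier transform in $x,y$ decomposes it into the operators
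$$
D_{a,b}=-i\sigma_3\pa_t+ae^{-t}\sigma_1+be^t\sigma_2\qquad\text{on }L^2(\R,\C^2),
$$
and we may take $ab\neq0$. Put $\mu(t)=(a^2e^{-2t}+b^2e^{2t})^{1/2}$ and $l=\log_+(1/|ab|)$. The set $\{\mu<1\}$ has length at most $l$. Squaring gives $D_{a,b}^2\geq-\pa_t^2+\mu^2-\mu$. So the spectrum is discrete, and Neumann bracketing on the interval $\{\mu\leq2\}$ shows that at most $c(1+l)$ eigenvalues lie in $[-1,1]$.

Let $D_{a,b}\psi=\lambda\psi$ with $\|\psi\|=1$. The matrix $B=\sgn(a)\sigma_1+\sgn(b)\sigma_2$ has norm $\sqrt2$, and
$$
D_{a,b}B+BD_{a,b}=2(|a|e^{-t}+|b|e^t)\geq2\mu .
$$
Hence $\int\mu|\psi|^2\leq\sqrt2|\lambda|$. The eigenvalue equation gives $|\pa_t|\psi|^2|\leq2\mu|\psi|^2$, so also $\sup|\psi|^2\leq\sqrt2|\lambda|$. Splitting $\int|\psi|^2$ according to whether $\mu<1$, we get $1\leq\sqrt2|\lambda|(1+l)$. So for small $\lambda>0$, the spectral projection $\Pi_{a,b}$ for $[-\lambda,\lambda]$ vanishes unless $|ab|\leq\delta$, where $\delta=\exp(1-1/(\sqrt2\lambda))$.

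Translation by $t$ conjugates $D_{a,b}$ to $D_{ae^{-t},be^t}$. In the coordinates $|a|=\sqrt s\,e^{-t}$, $|b|=\sqrt s\,e^t$ we have $da\,db=ds\,dt$. Therefore
$$
4\pi^2n(\lambda)=\iint\tr\Pi_{a,b}(0,0)\,da\,db=\sum_{\pm,\pm}\int_0^\delta\Tr\Pi_{\pm\sqrt s,\pm\sqrt s}\,ds\leq c\int_0^\delta\Bigl(1+\log\frac1s\Bigr)ds .
$$
This is $O(e^{-1/(2\lambda)})$, which proves the first statement.

The product of $j$ copies of this example has the same function $\Lambda$, which is at most exponential. Its spectral density is $O(e^{-j/(2\lambda)})$, and its characteristic number is $\pm1$. Taking $j$ large proves the second statement.
\end{proof}

\begin{remark}
The bound on the spectral density holds at every point of $M$, and not only on average. The holonomy groupoid can be used instead. The example is a flat $\T^4$ bundle with group $(\Z^2\rtimes_A\Z)\times\Z$, and this group acts faithfully on $\T^3$ by volume preserving affine maps. Multiply the fiber by this $\T^3$, and pair with the invariant current defined by its volume form. The two groupoids then coincide. We do not assert that the spectral projections of these examples have bounded transverse derivatives, as is assumed in \cite{BH-II}.
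\end{remark}

Our last example shows that the theorem of \cite{AGS} for the signature operator does not extend to all foliations.

\begin{theorem}
There is an oriented foliation of codimension four of a closed $10$-manifold such that no covering of a leaf carries a non-zero $L^2$ harmonic form, while $\int_FL(TF)\neq0$ in $\oH^2_c(M/F)$.
\end{theorem}

\begin{proof}
Let $X\to\Sigma$ be a bundle of closed oriented surfaces over a closed oriented surface, with non-zero signature, \cite{At69}. Denote its fiber by $\Sigma'$. Let $\sigma$ be the two form on $\Sigma$ obtained by integrating the first Pontryagin form of the vertical bundle over the fibers. Then $\int\sigma\neq0$.

Choose a Morse function on $\Sigma$ with one local minimum, and a metric for which its gradient $\xi$ has negative divergence at all the other critical points. Let $\varphi_t$ be the flow of $\xi$. Let $F_1$ be the foliation of $X\times S^1$ by the preimages of the orbits of $\xi+\pa_\theta$ in $\Sigma\times S^1$. We take $M=(X\times S^1)^2$ and $F=F_1\times F_1$.

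Gradient lines have finite length. So each non-compact leaf of $F_1$ is bi-Lipschitz to $\R\times\Sigma'$. The compact leaves are copies of $S^1\times\Sigma'$, and we use their coverings in which the circle is unwrapped; this includes the holonomy and universal coverings, since the critical points are hyperbolic. Throughout the statement, ``covering'' refers to these, that is, to coverings of the holonomy covering of a leaf. All of them are bi-Lipschitz to products with $\R$, and so are the corresponding coverings for $F$. Reduced $L^2$ cohomology is a bi-Lipschitz invariant, and it vanishes for such products.

The surface $\Sigma$ is a complete transversal for $F_1$, with holonomy generated by $\varphi_1$. Up to sign, $\int_{F_1}p_1(TF_1)$ is represented by
$$
\eta=\int_0^1\varphi_t^*(i_\xi\sigma)\,dt,\qquad\text{which satisfies}\quad d\eta=\varphi_1^*\sigma-\sigma .
$$
Let $\Delta$ be a small sublevel disc about the minimum, and set $\psi(x)=\inf\{t:x\in\varphi_t(\Delta)\}$. The area of $\varphi_{-t}(\Delta)$ decays exponentially as $t\to\infty$. So does that of $\varphi_t(\Sigma\setminus\Delta)$, because orbits spend a uniformly bounded time away from the critical points and the divergence is negative near those outside $\Delta$. Thus $\psi\in L^1(\Sigma)$, and $\psi\circ\varphi_t=\psi+t$ almost everywhere.

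The one dimensional current $C(\zeta)=\int_\Sigma\psi\,d\zeta$ is closed. It is invariant under $\varphi_1$, since $\int d\zeta=0$. Moreover
$$
C(\eta)=\int_\Sigma(\psi\circ\varphi_{-1}-\psi)\,\sigma=-\int_\Sigma\sigma\neq0 .
$$
The degree eight part of $L(TF)$ is a non-zero multiple of $p_1(TF_1)\times p_1(TF_1)$. So $\int_FL(TF)$ pairs non-trivially with $C\times C$.
\end{proof}

\end{document}
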